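# The number and the typical shape of interval graphs and circular-arc graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give asymptotic formulas for the numbers of labelled and unlabelled interval graphs, which were known only up to a factor of order $n^2$. We prove that there are $n!\,(\log(1+\sqrt2))^{-2n}e^{o(n)}$ unlabelled circular-arc graphs on $n$ vertices. For both classes we determine the limit of a uniformly random member. In particular, a typical interval graph has edge density $2/5+o(1)$.

## 1. Introduction

Interval graphs are the intersection graphs of intervals on a line, and circular-arc graphs are those of arcs on a circle. An interval order is a poset of intervals in which $u\prec v$ means that $u$ lies entirely to the left of $v$. Interval graphs are exactly the incomparability graphs of interval orders.

Let $i_n$, $a_n$ and $f_n$ be the numbers of unlabelled interval graphs, circular-arc graphs and interval orders on $n$ points. Let $I_n$, $A_n$ and $F_n$ be the labelled counts.

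### Previous results

Zagier [22], together with the bijections of Bousquet-Mélou, Claesson, Dukes and Kitaev [3], determined the asymptotics of $f_n$. Brightwell and Keller [4] did the same for $F_n$. With $\gamma=12\sqrt3\,\pi^{-5/2}$,

$$f_n=\big(\gamma e^{\pi^2/12}+O(\tfrac1n)\big)\,n!\sqrt n\,\Big(\frac6{\pi^2}\Big)^n,\qquad F_n=\big(\gamma+O(\tfrac1n)\big)\,n!^2\sqrt n\,\Big(\frac6{\pi^2}\Big)^n.\tag{1}$$

Hanlon [15] enumerated interval graphs in 1982 by implicit equations, which left their growth open. Bounds were given in [14, 21, 1]. The best are those of Bukh and Jeffs [5]:

$$\tfrac12f_{n-2}\le i_n\le f_n,\qquad \tbinom n2F_{n-2}\le I_n\le F_n .$$

Each leaves a gap of order $n^2$.

For circular-arc graphs, the best estimate I know of is $\log a_n=n\log n+O(n)$. Interval graphs give $(a_n/n!)^{1/n}\ge 6/\pi^2-o(1)$, and counting arrangements of endpoints gives $(a_n/n!)^{1/n}\le4$.

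Diaconis, Holmes and Janson [8] described all possible limits of interval graphs. Bassino, Bouvel, Féray, Gerin and Pierrot [2] found the limits of uniform permutation, circle and unit interval graphs. They raised the case of uniform interval graphs and left it open. Brightwell and Keller [4] pointed to the width of a uniform interval order as a hard question.

### New results

**Theorem 1.** We have $i_n=\frac12f_n(1+O(1/n))$ and $I_n\sim\frac12F_n$. Hence

$$i_n\sim\frac{6\sqrt3\,e^{\pi^2/12}}{\pi^{5/2}}\,n!\sqrt n\,\Big(\frac6{\pi^2}\Big)^n,\qquad I_n\sim\frac{6\sqrt3}{\pi^{5/2}}\,n!^2\sqrt n\,\Big(\frac6{\pi^2}\Big)^n.$$

**Theorem 2.** Let $\kappa=\log(1+\sqrt2)$, so that $\kappa^{-2}=1.287\ldots$. Then

$$a_n=n!\,\kappa^{-2n}e^{o(n)},\qquad A_n=n!^2\,\kappa^{-2n}e^{o(n)}.$$

I do not determine the subexponential factors in Theorem 2.

Let $\mu$ be the law of a random interval $[x,y]$ with density

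$$\frac6{\pi^2}\cdot\frac1{(1-x)\,y},\qquad 0<x<y<1.$$

Let $\nu$ be the law of a random arc of $\mathbb R/\mathbb Z$ with a uniform starting point and an independent length of density $2\theta$, where

$$\theta(s)=\frac12-\frac{\sinh(\kappa(2s-1))}{\cosh^2(\kappa(2s-1))},\qquad 0\le s\le1.$$

We say that graphs $G_n$ *converge to* $\Gamma_\mu$ if, for each $k$, the subgraph induced by $k$ random vertices converges in law to the intersection graph of $k$ independent samples from $\mu$. This is the usual graphon convergence. We define $\Gamma_\nu$ in the same way.

**Theorem 3.** A uniformly random interval graph on $n$ vertices, labelled or unlabelled, converges almost surely to $\Gamma_\mu$. A uniformly random circular-arc graph, labelled or unlabelled, converges almost surely to $\Gamma_\nu$.

**Corollary 4.** Almost surely, a uniform interval graph has edge density $2/5+o(1)$. Its clique number and chromatic number are $\big(6(\log 2)^2/\pi^2+o(1)\big)n$, and so is the width of a uniform interval order.

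By contrast, intervals with independent uniform endpoints give edge density $2/3$ and clique number about $n/2$ [19].

### Method

The starting point is Jelínek's method for counting general and self-dual interval orders [17], which builds on Haxell, McDonald and Thomason [16]. He encodes an order by a matrix and grows the matrix by splitting its last column. This gives a substitution recurrence for the generating function.

We give every cell its own weight and iterate the recurrence as an inequality between values at positive real points. For circular arcs we use a cyclic matrix, and we treat a recurrence attached to each of its indices in the same way.

### Conventions

We identify an interval or arc with its ordered pair of endpoints. We write $\rho(\phi)=\int\phi\,d\rho$, and $C$ denotes a constant that may change from line to line.

Random probability measures $\rho_n$ on a compact metric space *concentrate at* $\rho$ if $\mathbb P(|\rho_n(\phi)-\rho(\phi)|>\delta)$ decays exponentially in $n$ for every Lipschitz $\phi$ and every $\delta>0$. By Markov's inequality, it suffices that for each such $\phi$,

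$$\limsup_{n\to\infty}\frac1n\log\mathbb E\,e^{\lambda n\rho_n(\phi)}\le\lambda\rho(\phi)+o(\lambda)\qquad(\lambda\to0).\tag{2}$$

By Borel–Cantelli, concentration implies almost sure weak convergence under any coupling.

## 2. The shape of a random interval order

We use the following standard facts [12, 17]. An interval order $P$ has a unique representation by intervals $[l_v,r_v]$ such that $l$ and $r$ both map onto the same set $\{1,\dots,m\}$. Let $M_{ij}$ be the number of elements with interval $[i,j]$. This gives a bijection between unlabelled interval orders and *Fishburn matrices*, the upper-triangular nonnegative integer matrices with no zero row or column.

Duality of orders is reflection in the antidiagonal. A matrix with entry sum $n$ corresponds to $n!/\prod M_{ij}!$ labelled orders.

Let $\mu_P$ be the empirical measure of the $n$ points $(l_v/m,r_v/m)$.

**Proposition 5.** For a uniform interval order $P$ on $n$ points, labelled or unlabelled, $\mu_P$ concentrates at $\mu$.

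*Proof.* **Step 1: column splitting.** Given positive weights $w_{ij}$, put

$$Z_m=\sum_M\prod_{i\le j}\frac{w_{ij}^{M_{ij}}}{M_{ij}!},$$

summed over $m\times m$ Fishburn matrices. For $k\le m$, let $H_k(\mathbf v)$ be the same sum over $k\times k$ Fishburn matrices, with the weights of the last column replaced by $\mathbf v=(v_1,\dots,v_k)$. Write $\mathbf w_k=(w_{1k},\dots,w_{kk})$. Then $H_1(v)=e^v-1$ and

$$H_{k+1}(\mathbf v,v_{k+1})=(e^{v_{k+1}}-1)\big(H_k(\mathbf v+\mathbf w_k)-H_k(\mathbf v)\big).\tag{3}$$

Indeed, a Fishburn matrix of dimension $k+1$ arises uniquely from one of dimension $k$ as follows. Split each entry of the last column between columns $k$ and $k+1$, keeping column $k$ nonzero, and append a positive diagonal entry. The binomial theorem gives (3), which is a weighted form of Jelínek's recurrence.

For $0<\tau<1$ put $c(\tau)=\tau(1-\tau)^{1/\tau-1}$. This is the maximum of $(y-1)y^{-1/\tau}$ over $y\ge1$. Applying $y-1\le c(\tau)y^{1/\tau}$ to each monomial of $H_k$ gives, for positive $\mathbf v$,

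$$H_k(\mathbf v+\mathbf w_k)-H_k(\mathbf v)\le c(\tau)H_k(\mathbf v'),\qquad v_i'=v_i(1+w_{ik}/v_i)^{1/\tau}.\tag{4}$$

**Step 2: iteration.** Fix a Lipschitz $\phi$, a real $\lambda$ and $\eta\in(0,1)$. Take $w_{ij}=m^{-1}e^{\lambda\phi(i/m,j/m)}$ and $\tau_k=\max(k/m,\eta)$. Define

$$v_{im}=\eta+w_{im},\qquad v_{ik}=v_{i,k+1}(1+w_{ik}/v_{i,k+1})^{1/\tau_k}\quad(i\le k<m).$$

By (3) and (4),

$$Z_m\le H_m(v_{1m},\dots,v_{mm})\le\prod_{i=1}^m(e^{v_{ii}}-1)\prod_{k=1}^{m-1}c(\tau_k).$$

All $v_{ik}$ are at least $\eta$, so $v_{ik}=v_{i,k+1}+w_{ik}/\tau_k+O(m^{-2})$ uniformly. Hence

$$v_{ii}=\eta+\int_{i/m}^1\frac{e^{\lambda\phi(i/m,y)}}{\max(y,\eta)}\,dy+O(1/m).$$

Also $\int_0^1\log c(\tau)\,d\tau=\int_0^1\tau^{-1}\log(1-\tau)\,d\tau=-\zeta(2)$. Letting $m\to\infty$ and then $\eta\to0$, we get $\limsup m^{-1}\log Z_m\le-\Lambda(\lambda)$, where

$$\Lambda(\lambda)=\zeta(2)-\int_0^1\log(e^{u_\lambda(x)}-1)\,dx,\qquad u_\lambda(x)=\int_x^1e^{\lambda\phi(x,y)}\frac{dy}y.$$

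Dominated convergence applies as $\eta\to0$, because the exponents $u$ lie between $(1-x)/C$ and $1+C\log(1/x)$, and $\log u\le\log(e^u-1)\le u$.

The $\lambda$-derivative of the integrand is bounded by $\|\phi\|_\infty(1+u_\lambda)$, so we may differentiate under the integral. Since $e^{u_0(x)}=1/x$,

$$\Lambda(0)=\zeta(2),\qquad \Lambda'(0)=-\iint_{x<y}\frac{\phi(x,y)}{(1-x)y}\,dx\,dy=-\zeta(2)\mu(\phi).$$

**Step 3: labelled orders.** Take $\lambda$ small and $0<\ell<\Lambda(\lambda)$. Then $Z_m\le Ce^{-\ell m}$ for all $m$. Summing over labelled orders on $n$ points,

$$\sum_Pe^{\lambda n\mu_P(\phi)}\le n!\sum_{m\le n}m^nZ_m\le Cn\cdot n!\,\Big(\frac n{e\ell}\Big)^n.$$

Divide by $F_n$ and use (1). The left side of (2) is then at most $\log(\zeta(2)/\Lambda(\lambda))=\lambda\mu(\phi)+o(\lambda)$, as required.

**Step 4: unlabelled orders.** Suppose $M$ has entry sum $n$ and exactly $n-d$ nonzero entries. Replacing these entries by ones changes $\mu_P(\phi)$ by $O(d/n)$. The resulting matrix has $(n-d)!$ labellings and comes from $\binom{n-1}d$ matrices $M$. By (1),

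$$\binom{n-1}d\frac{F_{n-d}}{(n-d)!}\le Cf_n\frac{\zeta(2)^d}{d!}.$$

Thus, for any $\eta>0$, the event $d\ge\eta n$ is exponentially unlikely. If $\eta$ is small in terms of $\delta$ and $\phi$, Step 3 gives a constant $\sigma>0$ such that

$$\mathbb P\big(d<\eta n,\ |\mu_P(\phi)-\mu(\phi)|>\delta\big)\le C\sum_{d<\eta n}\frac{\zeta(2)^d}{d!}e^{-\sigma(n-d)}=O(e^{-\sigma n}).\qquad\blacksquare$$

## 3. Proof of Theorem 1

A subset $S$ of a poset is *autonomous* if each element outside $S$ is above all of $S$, below all of $S$, or incomparable to all of $S$. We use a theorem of Gallai [13], in the form given in [9]: *two finite posets have the same comparability graph if and only if one is obtained from the other by successively reversing the order inside autonomous sets.*

An interval order $P$ with an autonomous set $S$ of size $k$ is determined by two interval orders. One is $P|_S$. The other is the order $P'$ on $j=n-k+1$ points obtained by keeping a single marked element of $S$. By (1), the proportion of orders having such a set is $O(\beta_k)$ in both the unlabelled and labelled cases, since

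$$\frac{jf_kf_j}{f_n}=O(\beta_k),\qquad \binom nk\frac{F_kF_j}{F_n}=O(\beta_k),\qquad \beta_k=j\sqrt{\frac{kj}n}\,\frac{k!\,j!}{n!}.$$

Here $\beta_2=O(1)$ and $\beta_3,\beta_{n-1}=O(1/n)$. For $4\le k\le n-2$ we have $\beta_k=O(n^{-2})$, and $\beta_k=O(n^{-7/2})$ when $k,j\ge6$. Therefore $\sum_{k=3}^{n-1}\beta_k=O(1/n)$.

Call $P$ *good* if it has no autonomous set with $3\le|S|\le n-1$. All but a proportion $O(1/n)$ of orders are good.

**Unlabelled graphs.** Reversing an autonomous pair preserves the isomorphism type. So if $P$ is good, the only unlabelled orders with the same incomparability graph are $P$ and its dual.

Self-dual orders are negligible. A self-dual Fishburn matrix is determined by its dimension, its antidiagonal, and its entries on one side of the antidiagonal, which sum to at most $n/2$. The number of such matrices is at most

$$n\,4^n\binom{n^2+\lfloor n/2\rfloor}{\lfloor n/2\rfloor}=n^{n/2}e^{O(n)}.$$

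Thus, after discarding $O(f_n/n)$ orders and their graphs, the map from orders to graphs is exactly two-to-one. This gives $i_n=\frac12f_n(1+O(1/n))$.

**Labelled graphs.** We must also exclude an autonomous two-element chain $S$. In that case the marked element $v$ of $P'$ has $l_v=r_v$. Otherwise, choose $y,z\in P'$ with $r_y=l_v$ and $l_z=r_v$. Then $y\prec z$, and both are incomparable to all of $S$. But an interval order cannot contain two mutually incomparable two-element chains.

In a uniform labelled order $P'$, a given element has $l_v=r_v$ with probability $\mathbb E\,\mu_{P'}(\{x=y\})$. This tends to zero by Proposition 5, because the diagonal is a closed $\mu$-null set. So only a proportion $o(\beta_2)=o(1)$ of orders have an autonomous two-element chain.

Every remaining good order shares its graph only with its dual, and differs from its dual when $n\ge4$. Hence $I_n\sim F_n/2$. $\blacksquare$

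## 4. Arc models and Ferrers graphs

For a word $\varepsilon\in\{L,R\}^N$, the *Ferrers graph* $B(\varepsilon)$ has vertices $1,\dots,N$, with an edge between $k<k'$ when $\varepsilon_k=L$ and $\varepsilon_{k'}=R$. Let $\operatorname{ao}(\varepsilon)$ be its number of acyclic orientations.

Consider a family of clockwise arcs with distinct endpoints. Cut the circle into $K$ consecutive *blocks*, indexed by $\mathbb Z_K$. Let $M_{ij}$ count the arcs $i\to j$, meaning those that start in block $i$ and end in block $j$.

Call block $i$ *simple* if $M_{ii}=0$ and $M_{ij}+M_{ji}\le1$ for all $j\ne i$. A simple block has a word $\varepsilon^i$: for $d=1,\dots,K-1$ in turn, write $L$ if there is an arc $i\to i+d$, and $R$ if there is an arc $i+d\to i$.

**Lemma 6.** Fix $M$ and a simple block $i$. The possible intersection patterns among the arcs with an endpoint in block $i$ are in bijection with the acyclic orientations of $B(\varepsilon^i)$. The pattern depends only on the order of the endpoints in block $i$.

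*Proof.* Two $L$-arcs, or two $R$-arcs, share a boundary point of the block. Consider arcs $i\to i+d$ and $i+d'\to i$. If $d'<d$, they meet in block $i+d'$. If $d<d'$, they meet exactly when the start of the first precedes the end of the second inside block $i$.

So the pattern is equivalent to the orientation of $B(\varepsilon^i)$ induced by the order of the endpoints. The orientations induced by linear orders are exactly the acyclic ones. $\blacksquare$

Define operators on polynomials by $D_L=(1+x)\frac d{dx}$ and $D_R=1+x(1+x)\frac d{dx}$. Thus

$$D_Lx^h=hx^h+hx^{h-1},\qquad D_Rx^h=(h+1)x^h+hx^{h+1}.\tag{5}$$

The next lemma takes the place of (3). It is a matrix ansatz in the sense of [6], and recurrences of this kind for Ferrers shapes are known [10, 18].

**Lemma 7.** The number $\operatorname{ao}(\varepsilon)$ is the constant term of $D_{\varepsilon_1}\cdots D_{\varepsilon_N}(1+x)$.

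*Proof.* Both quantities equal $1$ for words $R\cdots RL\cdots L$. A direct calculation gives $D_LD_R=D_RD_L+D_L+D_R-1$. By induction on the number of edges, it suffices to prove, for words $\alpha$ and $\beta$, that

$$\operatorname{ao}(\alpha LR\beta)=\operatorname{ao}(\alpha RL\beta)+\operatorname{ao}(\alpha L\beta)+\operatorname{ao}(\alpha R\beta)-\operatorname{ao}(\alpha\beta).$$

Let $e=yz$ be the edge joining the displayed letters in $B=B(\alpha LR\beta)$. Then $B-e\cong B(\alpha RL\beta)$. Every other neighbour of $y$ is adjacent to every other neighbour of $z$. So in a proper colouring of $B-y-z$, these two neighbourhoods use disjoint sets of colours. Consequently the chromatic polynomials satisfy

$$\chi_{B/e}(q)=\chi_{B-y}(q)+\chi_{B-z}(q)-q\,\chi_{B-y-z}(q).$$

Now use $\chi_B=\chi_{B-e}-\chi_{B/e}$ and Stanley's theorem [20] that a graph $G$ has $(-1)^{|V(G)|}\chi_G(-1)$ acyclic orientations. $\blacksquare$

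We need some functions of $s\in(0,1)$. Put $T=\sqrt2\,\kappa$ and

$$p=\frac{1+\sinh(\kappa(2s-1))}2,\qquad t=\log\frac p{1-p},\qquad W=\frac1{t'}=\frac{p(1-p)}{p'}.$$

Since $\sinh\kappa=1$, the function $p$ increases from $0$ to $1$, with $p'\ge\kappa$. The function $W$ is smooth on $[0,1]$ and vanishes at both ends.

With $Q=p^2+(1-p)^2$, we have $p'=T\sqrt Q$ and $\theta=(1-p)^2/Q$. It follows that

$$\frac Wp=\frac{\sqrt\theta}T,\qquad \frac W{1-p}=\frac{\sqrt{1-\theta}}T,\qquad W'=\theta(1-p)-(1-\theta)p.\tag{6}$$

In the last identity both sides equal $(1-2p)(1+p(1-p)/Q)$. The reflection $s\mapsto1-s$ sends $(p,\theta,t,W)$ to $(1-p,1-\theta,-t,W)$.

The following bound was suggested by the variational formula of Derrida, Lebowitz and Speer [7] for the symmetric exclusion process.

**Lemma 8.** Put $s_k=k/(N+2)$, $\theta_L=\theta$ and $\theta_R=1-\theta$. There is an absolute constant $C$ such that every word of length $N\ge1$ satisfies

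$$\operatorname{ao}(\varepsilon)^2\le CN^8\,N!^2\,T^{-2N}\prod_{k=1}^N\theta_{\varepsilon_k}(s_k).$$

*Proof.* Write $p_k=p(s_k)$, $t_k=t(s_k)$ and $\delta_k=t_{k+1}-t_k$. Put $\pi_k=p_k$ if $\varepsilon_k=L$, and $\pi_k=1-p_k$ otherwise.

At $x=e^{t_k}$, formula (5) gives $D_{\varepsilon_k}x^h\le(h+1)x^h/\pi_k$. Moreover $h+1\le e^{\delta_k(h+1)}/(e\delta_k)$. So every polynomial $g$ with nonnegative coefficients satisfies

$$(D_{\varepsilon_k}g)(e^{t_k})\le\frac{e^{\delta_k}}{e\,\delta_k\pi_k}\,g(e^{t_{k+1}}).$$

The operators preserve nonnegativity of coefficients. Lemma 7 therefore yields

$$\operatorname{ao}(\varepsilon)\le(1+e^{t_{N+1}})\,e^{t_{N+1}-t_1}\prod_{k=1}^N\frac1{e\,\delta_k\pi_k}.$$

Since $\log p'$ is Lipschitz, integrating $t'=p'/(p(1-p))$ gives

$$\delta_k\ge\frac{e^{-C/N}p'(s_k)}{(N+2)\,p_{k+1}(1-p_k)}.$$

By (6), this implies

$$\frac1{\delta_k\pi_k}\le e^{C/N}(N+2)\,\frac{p_{k+1}}{p_k}\cdot\frac{\sqrt{\theta_{\varepsilon_k}(s_k)}}T.$$

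The ratios $p_{k+1}/p_k$ telescope. As $p_1=1-p_{N+1}\ge\kappa/(N+2)$, we have $(1+e^{t_{N+1}})e^{t_{N+1}-t_1}/p_1=O(N^4)$. Finally $((N+2)/e)^N\le e^2N!$. Squaring proves the lemma. $\blacksquare$

## 5. Circular-arc graphs: the upper bound

For each unlabelled circular-arc graph $G$ on $n$ vertices, fix a model whose endpoints are the $2n$ multiples of $1/(2n)$ in $\mathbb R/\mathbb Z$. Let $\nu_G$ be the empirical measure of its arcs on $(\mathbb R/\mathbb Z)^2$.

**Proposition 9.** For every Lipschitz $\phi$ there is a constant $C$ such that, for each $\lambda\in[-1,1]$,

$$\sum_Ge^{\lambda n\nu_G(\phi)}\le n!\,\kappa^{-2n}\exp\big(n\lambda\nu(\phi)+Cn\lambda^2+o(n)\big).$$

*Proof.* Fix $N\ge2$. Constants $C$ below do not depend on $N$. Cut the circle into $K=\lceil2n/N\rceil$ blocks of $N$ endpoints each, except that the last block may be smaller.

**Step 1: encoding.** Number the arcs in each cell of $M$ arbitrarily. The graph is determined by $M$, the acyclic orientation at each simple block, and the order of the endpoints in each other block. Indeed, if two arcs have endpoints in a common simple block, Lemma 6 decides whether they meet. Otherwise these data determine the cyclic order of their four endpoints.

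Let $\omega_i=\operatorname{ao}(\varepsilon^i)$ if block $i$ is simple, and $\omega_i=N!$ otherwise. Put

$$g_i=\omega_i\exp\Big(\frac\lambda2\sum_j\big(M_{ij}\,\phi(\tfrac iK,\tfrac jK)+M_{ji}\,\phi(\tfrac jK,\tfrac iK)\big)\Big).$$

Regard $g_i$ as a function of the variables $X_{\{i,j\}}=(M_{ij},M_{ji})$ with $j\ne i$. These determine $M_{ii}$ through the size of the block. Set $g_i=0$ if no nonnegative integer $M_{ii}$ fits.

An endpoint in block $i$ is within $O(1/K)$ of $i/K$. Hence

$$\sum_Ge^{\lambda n\nu_G(\phi)}\le e^{CN}\sum_X\prod_ig_i\le e^{CN}\prod_i\|g_i\|_2,\tag{7}$$

with norms taken for counting measure. The second step is Finner's inequality [11], and it holds because each variable occurs in exactly two factors. To prove it, apply Cauchy–Schwarz to the variables of $g_1$. This produces $\|g_1\|_2$ and replaces each other $g_j$ by $(\sum_{X_{\{1,j\}}}g_j^2)^{1/2}$. Then use induction.

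**Step 2: one block.** The last block has $\|g_i\|_2^2=O_N(K^N)$. Let $i$ be any other block, and put $x=i/K$. Its non-simple configurations involve at most $N-1$ other blocks, so they contribute $O_N(K^{N-1})$ to $\|g_i\|_2^2$. By Lemma 8, its simple configurations contribute at most

$$CN^8N!^2T^{-2N}\sum_{0<d_1<\dots<d_N<K}\ \prod_{k=1}^N\Big[\theta(s_k)e^{\lambda\phi(x,x+d_k/K)}+(1-\theta(s_k))e^{\lambda\phi(x+d_k/K,x)}\Big].$$

Put

$$\Phi(x,s)=\theta(s)\phi(x,x+s)+(1-\theta(s))\phi(x+s,x),\qquad \Delta=\max_k|d_k/K-s_k|.$$

The logarithm of the $k$th bracket is at most $\lambda\Phi(x,s_k)+C\lambda^2+C|\lambda|\Delta$. After enlarging $C$, this is at most $\lambda\Phi(x,s_k)+C\lambda^2+\Delta^2/2$.

As $K\to\infty$, the quantity $N!K^{-N}\sum_de^{N\Delta^2/2}$ tends to $\mathbb E\,e^{N\Delta^2/2}$, where the $d_k/K$ are replaced by the order statistics of $N$ independent uniform variables. For these, $\Delta\le S_N+2/N$, where $S_N$ is the Kolmogorov–Smirnov statistic. The Dvoretzky–Kiefer–Wolfowitz inequality $\mathbb P(S_N>z)\le Ce^{-2Nz^2}$ bounds the expectation by an absolute constant.

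So for large $K$, uniformly in $i$,

$$\|g_i\|_2^2\le CN^8\,N!\,K^NT^{-2N}\exp\Big(N\lambda\int_0^1\Phi(i/K,s)\,ds+CN\lambda^2\Big).$$

**Step 3: the product.** We have $\iint\Phi=\nu(\phi)$, $N!\le CN(N/e)^N$ and $NK=2n+O(N)$. Thus (7) is at most

$$\Big(\frac{2n}{eT^2}\Big)^n\exp\Big(n\lambda\nu(\phi)+Cn\lambda^2+Cn\frac{\log N}N+O_N(\log n)\Big).$$

Since $T^2=2\kappa^2$ and $N$ is arbitrary, the proposition follows. $\blacksquare$

## 6. Circular-arc graphs: the lower bound

**Proposition 10.** We have $A_n\ge n!^2\kappa^{-2n}e^{-o(n)}$.

*Proof.* Put

$$K=\lfloor n^{2/3}\rfloor,\qquad N=2n/K,\qquad q=N/K,\qquad b=2\lceil n^{1/4}\rceil.$$

Here $N$ need not be an integer. An arc $i\to i+d$ with $0<d<K$ is said to have *length* $d/K$.

**Step 1: configurations.** There are $J=\binom K2-Kb$ pairs of blocks at cyclic distance greater than $b$. A *configuration* assigns to each such pair either nothing or one arc, in either direction. It also declares each end of each arc *active* or *passive*.

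Its matrix $M$ records these arcs together with the *padding arcs* $i\to i+d$, for all $i$ and $1\le d\le b$. Every block is simple, and its word begins with $L^b$ and ends with $R^b$.

For $b<d<K-b$, define

- $\xi_{i,d}=1$ if there is an arc $i+d\to i$ that is active at $i$;
- $\xi_{i,d}=-1$ if there is an arc $i\to i+d$ that is active at $i$;
- $\xi_{i,d}=0$ otherwise.

For $b\le d<K-b$ put $h_{i,d}=b/2+\sum_{d'>d}\xi_{i,d'}$. Call the configuration *admissible* if all $h_{i,d}\ge1$ and all $h_{i,b}\le b$. Its *weight* is the product of $h_{i,d}\,h_{i+d,K-d}$ over its non-padding arcs $i\to i+d$.

For each $M$, we claim that

$$\text{total weight of admissible configurations with matrix }M\ \le\ \prod_i\operatorname{ao}(\varepsilon^i).\tag{8}$$

Expand the expression in Lemma 7 for $\varepsilon^i$ from right to left, using (5). First, $D_R^b(1+x)$ contains $x^{b/2}$ with coefficient at least $1$. Each non-padding letter then turns $x^h$ into two terms, both with coefficient at least $h$. A passive end selects the term with the same exponent, and an active end selects the other term. The exponent just before the letter at offset $d$ is therefore $h_{i,d}$. Finally, $D_L^bx^h$ has constant term at least $1$ when $1\le h\le b$. All terms are nonnegative, so (8) follows.

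**Step 2: a random configuration.** Treat the $J$ pairs independently. Give a pair each of its two possible arcs with probability $q\theta(s)$, where $s$ is the length of that arc. Since $\theta(s)+\theta(1-s)=1$, the pair is empty with probability $1-q$. Independently make each end of an arc of length $s$ passive with probability $p(s)$.

Let $X$ be the number of non-padding arcs. Let $Y$ be the sum of $t(s)$ over all active ends, where $s$ is the length of the arc. We claim that, with probability tending to $1$:

1. the configuration is admissible, and $h_{i,d}\ge NW(d/K)$ for all $i$ and $d$;
2. $|X-n|\le n^{2/3}$;
3. $Y=-2n+o(n)$.

For the first claim, (6) gives $\mathbb E\,\xi_{i,d}=-qW'(d/K)$. Hence

$$\mathbb E\,h_{i,d}=b/2+NW(d/K)+O(qb).$$

Here $qb=o(1)$, and also $NW(b/K)=O(qb)$. For fixed $i$, the $\xi_{i,d}$ are independent, bounded by $1$, and have total variance at most $N$. Bernstein's inequality gives

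$$\mathbb P(|h_{i,d}-\mathbb Eh_{i,d}|>b/8)\le e^{-\Omega(n^{1/6})}.$$

A union bound proves the claim.

For the second claim, $X$ is binomial with mean $qJ=n-O(n^{7/12})$, so Chebyshev's inequality applies.

For the third, $Y$ is a sum of independent contributions with total variance $O(n\log^2n)$. The function $t$ has only logarithmic singularities, so

$$\frac{\mathbb EY}{2n}\to\int_0^12\theta(1-p)\,t\,ds=\int_0^1W't\,ds=-\int_0^1Wt'\,ds=-1.$$

The first equality uses (6) and the reflection $s\mapsto1-s$. Chebyshev's inequality again proves the claim.

**Step 3: weight against probability.** We have $1-p=pe^{-t}$ and, by (6), $\theta p^2=T^2W^2$. So the probability of a given configuration is

$$(1-q)^{J-X}e^{-Y}\prod qT^2W(s)^2,$$

with the product over its non-padding arcs.

If the configuration satisfies 1–3, its weight is at least $\prod N^2W(s)^2$. Since $N^2/(qT^2)=n/\kappa^2$, its ratio of weight to probability is at least

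$$(n/\kappa^2)^Xe^{Y+q(J-X)}=(n/\kappa^2)^ne^{-n+o(n)}=n!\,\kappa^{-2n}e^{o(n)}.$$

Sum over these configurations and apply (8). We obtain at least $n!\,\kappa^{-2n}e^{-o(n)}$ *codes*, each consisting of a matrix $M$ with $|X-n|\le n^{2/3}$ and an acyclic orientation at every block.

**Step 4: from codes to graphs.** Given a large $n'$, apply the construction with $n=n'-\lceil(n')^{0.95}\rceil$. Realise each code by arcs. For each $i$, insert a tiny *marker* arc $z_i$ between blocks $i$ and $i+1$. Similar markers are used in [21, 1].

The number of arcs is now $X+Kb+K$. This lies between $n$ and $n'$, because $Kb=\Theta(n^{11/12})$. Add universal vertices, represented by arcs covering almost the whole circle, until there are $n'$ vertices.

An arc $i\to j$ meets exactly the markers $z_i,\dots,z_{j-1}$. These form a nonempty proper cyclic interval, which determines $i$ and $j$. So the graph with its ordered list of markers determines $M$, and by Lemma 6 it determines the whole code.

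An automorphism fixing the markers can only permute the added universal vertices. Each code therefore gives at least $n'!/(n'-n)!\ge n!$ labelled graphs with a list of markers. It follows that

$$(n')^KA_{n'}\ge n!^2\kappa^{-2n}e^{-o(n)}.$$

Both $K\log n'$ and $(n'-n)\log n'$ are $o(n')$, which completes the proof. $\blacksquare$

## 7. Proofs of the remaining results

**Proof of Theorem 2.** Combine Proposition 10, the inequality $A_n\le n!\,a_n$, and Proposition 9 with $\lambda=0$. $\blacksquare$

**Proof of Theorem 3.** Choose one interval order $P$ for each interval graph. By Theorem 1, the chosen orders form a proportion $1/2+o(1)$ of all orders. So Proposition 5 shows that $\mu_P$ concentrates at $\mu$ for a uniform interval graph, labelled or unlabelled.

For unlabelled circular-arc graphs, divide the bound of Proposition 9 by $a_n$. By Theorem 2 this gives (2), so $\nu_G$ concentrates at $\nu$. In the labelled model, each isomorphism class has probability at most $n!/A_n=e^{o(n)}/a_n$, and the same conclusion follows.

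In every case the empirical measures converge weakly almost surely. The intersection graph of $k$ intervals or arcs is locally constant wherever all $2k$ endpoints are distinct. Since $\mu$ and $\nu$ have densities, this holds almost everywhere for their $k$-fold products. Hence the law of the graph on $k$ sampled vertices converges as required. $\blacksquare$

**Proof of Corollary 4.** Expanding in geometric series, two independent $\mu$-intervals are disjoint with probability

$$\frac2{\zeta(2)^2}\int_{0<x<y<x'<y'<1}\frac{dx\,dy\,dx'\,dy'}{(1-x)\,y\,(1-x')\,y'}=\frac2{\zeta(2)^2}\sum_{1\le j<k}\frac1{j^2k^2}=1-\frac{\zeta(4)}{\zeta(2)^2}=\frac35.$$

This gives the edge density $2/5$.

The width of $P$, and the clique and chromatic numbers of its incomparability graph, all equal $n\max_z\mu_P([0,z]\times[z,1])$. As $\mu$ has a density, weak convergence implies that these rectangle probabilities converge uniformly in $z$ to

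$$\mu([0,z]\times[z,1])=\frac6{\pi^2}\log z\,\log(1-z).$$

The derivative of $\log z\,\log(1-z)$ is $\psi(-\log z)-\psi(-\log(1-z))$, where $\psi(u)=u/(1-e^{-u})$ is increasing. So the maximum is at $z=1/2$, and it equals $6(\log2)^2/\pi^2$. $\blacksquare$
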